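\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

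\title{Rationality of some universal K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukai described the general polarized K3 surface of genus $13$, $16$ and $20$ as the zero locus of a section of a vector bundle. It follows that the universal K3 surface $\FF_{g,1}$ is unirational in these genera. Farkas and Verra proved the rationality of $\FF_{14,1}$ by means of cubic fourfolds. We show that $\FF_{13,1}$, $\FF_{16,1}$ and $\FF_{20,1}$ are rational. In genus $20$ we prove more generally that the moduli space of $n$-pointed K3 surfaces is rational for $1\leq n\leq 5$, and the upper bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\FF_g$ be the $19$-dimensional moduli space of complex K3 surfaces $S$ with a primitive polarization $h$ of degree $2g-2$. For $g\geq 3$ let $\FF_{g,n}$ be the moduli space of these surfaces with $n$ ordered marked points, so that $\FF_{g,1}$ is the \emph{universal K3 surface} of genus $g$. Deciding which of these spaces are rational is the analogue of a classical problem on the moduli of curves. Only finitely many genera can occur, because $\FF_g$ is of general type for $g>62$, see \cite{GHS}.

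Most of the positive results concern unirationality. Mukai proved it for $\FF_g$ when $g\leq 13$ and when $g=16,18,20$. The cases $g=14,22$ are due to Farkas and Verra \cite{FV1,FV2} and the case $g=21$ to Meng \cite{Meng}. Pointed K3 surfaces were studied by Barros \cite{Bar} in genus $11$ and by Ma \cite{Ma}, who compared the values of $n$ for which Mukai's models give unirationality with those for which modular forms give canonical forms. Rationality is known in fewer cases. Farkas and Verra \cite{FV1} proved that $\FF_{14,1}$ is rational, and some cases of lower genus are treated in \cite{DT,Ma}.

We shall use the following results of Mukai \cite{Mu13,Mu16,Mu20}.

\begin{thmn}[Mukai]
Let $g\in\{13,16,20\}$ and let $X$ and $\mathcal V$ be as in Table~\ref{tab}. The zero scheme of a general section of $\mathcal V$, polarized by $\det E$, is a smooth K3 surface of genus $g$. The general member of $\FF_g$ is obtained in this way.
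\end{thmn}

The bundles $\mathcal V$ are globally generated, so that $\FF_{g,1}$ is unirational in these genera. To our knowledge its rationality was open in all three cases. Our main result settles this question.

\begin{thmn}
The universal K3 surfaces $\FF_{13,1}$ and $\FF_{16,1}$ are rational. The moduli space $\FF_{20,n}$ is rational for $1\leq n\leq 5$.
\end{thmn}

By the results of Ma, $\FF_{20,n}$ is not uniruled for $n\geq 6$, see Remark~\ref{sharp}. Thus the rationality problem in genus $20$ is solved for every $n\geq 1$. We do not decide whether the spaces $\FF_{13}$, $\FF_{16}$ and $\FF_{20}$ themselves are rational.

For $g=13,16$ the equations of $S\subset X$ depend on $21$ moduli instead of $19$. The idea that the two extra parameters come from the deformations of the semi-rigid bundle $E_{|S}$ goes back to Mukai. We prove that the pair $(S,E_{|S})$ determines the equations. These pairs are the points of the dual K3 surfaces, so that the orbit space of the equations is birational to $\FF_{g,1}$. We then compute this orbit space by means of normal forms, see Section~\ref{semirigid}.

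For $g=20$ we project $S$ from the first marked point to a surface in $\PP^4$. The image is the zero locus of a section of a reflexive sheaf of rank two, and the remaining marked points impose independent linear conditions on this section, see Section~\ref{twenty}. No computer verification is used. The few explicit calculations are collected in Section~\ref{comp}.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}
\hline
$g$ & $X$ & $\mathcal V$ & $v(E_{|S})$ & orbit space\\
\hline\hline
$13$ & $\Gr(3,7)$ & $(\wedge^2E)^{\oplus2}\oplus\wedge^3Q$ & $(3,h,4)$ & $\FF_{13,1}$\\
$16$ & $\TT$ & $E^{\oplus2}\oplus F^{\oplus2}$ & $(3,h,5)$ & $\FF_{16,1}$\\
$20$ & $\Gr(4,9)$ & $(\wedge^2E)^{\oplus3}$ & $(4,h,5)$ & $\FF_{20}$\\
\hline
\end{tabular}
\medskip
\caption{Mukai's models and the birational type of the orbit space of their equations. On a Grassmannian of subspaces, $E$ is the dual of the tautological subbundle and $Q$ is the quotient bundle. The variety $\TT$ of nets of quadrics defining twisted cubics and its bundles $E,F$ are recalled in Section~\ref{semirigid}.}
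\label{tab}
\end{table}

\section{Rationality via the orbit space of the equations of a K3 surface}\label{general}

We work over $\CC$ and write $\sim$ for birational equivalence. If an algebraic group $G$ acts on an irreducible variety $P$, then $P/G$ denotes a variety with function field $\CC(P)^G$. Our birational models will be identified by the following elementary criterion.

\begin{prop}\label{criterion}
Let $\mu:P\map\MM$ be a $G$-invariant rational map of irreducible varieties, with $\dim\MM\leq\dim P-\dim G$. Suppose that, outside a countable union of proper closed subsets of $P$, any two points with the same image lie in the same orbit. Then $P/G\sim\MM$.
\end{prop}

\begin{proof}
The induced map $P/G\map\MM$ is injective on very general points, so it is birational onto its image. It is dominant because $\dim P/G\geq\dim P-\dim G$.
\end{proof}

To check the hypothesis we have to recover the equations of $S\subset X$ from $S$, and we shall do so by differentiating them. If a section $\theta$ of a vector bundle $\mathcal W$ on $X$ vanishes on $S$, then its derivative is a homomorphism
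\[
d\theta:\NN\to\mathcal W_{|S},
\]
where $\NN$ is the normal bundle of $S$. The derivative of the section defining $S$ is an isomorphism $\NN\simeq\mathcal V_{|S}$. Under this isomorphism the derivatives of its components are the projections onto the direct summands. Stability will leave very few possibilities for $d\theta$.

\subsection{Vector bundles on K3 surfaces of Picard rank one}
By Mukai's theorem the zero scheme $S$ of a very general section of $\mathcal V$ satisfies $\operatorname{Pic}S=\ZZ h$. We assume this equality in the present subsection. A torsion free sheaf $A$ of rank $r$ with $c_1(A)=ah$ has slope $\mu(A)=a/r$ and Mukai vector $v(A)=(r,ah,r+\ch_2A)$. Stability means slope stability. We have $\chi(A,B)=-\langle v(A),v(B)\rangle$, where
\[
\langle(r,ah,s),(r',a'h,s')\rangle=aa'h^2-rs'-r's.
\]
A stable bundle is simple and satisfies $v^2\geq-2$. When $v^2=-2$ it is the only stable bundle with its Mukai vector, see \cite{Mu87}. Statements like the next one are well known, see for example \cite{Yos}.

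\begin{lem}\label{bundles}
\begin{enumerate}
\item[(a)] If $A$ is a globally generated vector bundle with $c_1(A)=h$, then $A\simeq\OO_S^{\oplus k}\oplus A'$ with $k=h^0(A^\vee)$ and $A'$ stable.
\item[(b)] Let $A,B$ be stable vector bundles with $\mu(B)-\mu(A)=1/(\rk A\cdot\rk B)$. If $v(A)^2\leq0$, $v(B)^2\leq0$ and $\chi(A,B)\geq2$, then $\dim\Hom(A,B)=\chi(A,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every nonzero map $A\to\OO_S$ splits, so we may assume $h^0(A^\vee)=0$. A nonzero torsion free quotient $B$ of $A$ is globally generated. If $c_1(B)=0$, then $B^{\vee\vee}$ is trivial, contradicting $h^0(A^\vee)=0$. Hence $\mu(B)\geq1/\rk B$, and $A$ is stable.

(b) We have $\Ext^2(A,B)=\Hom(B,A)^*=0$ and $\Ext^1(A,B)=\Ext^1(B,A)^*$. Suppose that there is a nonsplit extension $0\to A\to C\to B\to0$. Since $v(C)^2\leq-4$, the bundle $C$ is not stable. So it has a saturated stable subsheaf $Y$ of smaller rank with $\mu(Y)\geq\mu(C)>\mu(A)$. A fraction lying strictly between $\mu(A)$ and $\mu(B)$ has denominator at least $\rk A+\rk B$, whence $\mu(Y)\geq\mu(B)$. The map $Y\to B$ is nonzero because $\Hom(Y,A)=0$. Both sheaves are stable and locally free, so this map is an isomorphism and the extension splits, a contradiction.
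\end{proof}

Let $r,s$ be coprime positive integers with $rs=g-1$. The moduli space $\widehat S$ of stable sheaves on $S$ with Mukai vector $(r,h,s)$ is a K3 surface with a natural polarization of genus $g$, and $S\mapsto\widehat S$ is a birational involution of $\FF_g$, see \cite{Mu87,Mu99}. Let $\MM_g(r,h,s)$ be the relative moduli space, parametrizing the pairs formed by a polarized K3 surface and such a sheaf. The assignment $(S,E)\mapsto(\widehat S,[E])$ gives
\begin{equation}\label{duality}
\MM_g(r,h,s)\sim\FF_{g,1}.
\end{equation}

\subsection{Quotients by linear algebraic groups}
We shall use three standard facts, see \cite{CTS} for the first two and \cite{Miy} for the third.
\begin{enumerate}
\item[(Q1)] If $P\map G/H$ is an equivariant rational map with irreducible fiber $P'$ over the base point, then $P/G\sim P'/H$.
\item[(Q2)] Let $G$ act generically freely on $P$. Let $P'\to P$ be an equivariant affine bundle, or the projectivization of a $G$-linearized vector bundle, with fibers of dimension $m$. Then $P'/G\sim P/G\times\PP^m$.
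\item[(Q3)] The quotient of a vector space by a group of upper triangular matrices is rational.
\end{enumerate}

\section{Birational models of $\FF_{g,1}$ via semi-rigid bundles of rank three for $g=13,16$}\label{semirigid}

Let $V$ be a vector space of dimension $7$ and let $X=\Gr(3,V)$. The sections of $\wedge^2E$ are the $2$-forms on $V$. The sections of $\wedge^3Q\simeq Q^\vee\otimes\det E$ are the $4$-forms, and a $4$-form $\tau$ vanishes at $U\in X$ when $\tau(U,U,U,V)=0$. If $M\subset\wedge^2V^*$ is a pencil, then the $4$-forms in the space $M^2$ spanned by the products of its members vanish on the zero scheme of $M$. We have $\dim M^2=3$ for general $M$, see Subsection~\ref{pencil}. So Mukai's surfaces of genus $13$ are parametrized by an open subset of
\[
P_{13}=\{(M,[\tau])\ :\ M\in\Gr(2,\wedge^2V^*)\text{ general},\ [\tau]\in\PP(\wedge^4V^*/M^2)\},
\]
which has dimension $38+31=69$.

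\begin{thm}\label{g13}
The map $(M,[\tau])\mapsto(S,E_{|S})$ induces a birational map from $P_{13}/\PGL(V)$ to $\MM_{13}(3,h,4)$, and these varieties are rational. In particular $\FF_{13,1}$ is rational.
\end{thm}

\begin{proof}
Let $(M,[\tau])$ be very general. We write $E,Q$ also for their restrictions to $S$, so that
\[
\NN\simeq E^\vee(h)^{\oplus2}\oplus Q^\vee(h).
\]

\emph{Step 1: $E$ and $Q$ are stable, $v(E)=(3,h,4)$ and $H^0(E)=V^*$.}
Let $V_1$ be the intersection and $V_2$ the span of the subspaces $U\in S$. Then $\dim V_1=h^0(E^\vee)$ and $\dim V/V_2=h^0(Q^\vee)$. Put $a=3-\dim V_1$ and $b=4-\dim V/V_2$. The surface $S$ lies in $X'=\Gr(a,V_2/V_1)$, and its normal bundle $\NN'\subset\NN$ in $X'$ has rank $ab-2$ and first Chern class $(a+b)h$. Since $\NN$ embeds in a sum of copies of $\OO_S(h)$, we get $a+b\leq ab-2$. Hence $(a,b)$ is $(3,4)$, $(3,3)$ or $(2,4)$.

By Lemma~\ref{bundles}(a), $\NN$ is then a sum of stable bundles of slope at least $1/2$. In the last two cases its quotient $\NN/\NN'$ would have slope $1/3$ or $1/4$, which is impossible. So $V_1=0$, $V_2=V$, and $E,Q$ are stable. If $v(E)=(3,h,s)$, then $v(Q)=(4,h,7-s)$. The inequalities $v(E)^2\geq-2$ and $v(Q)^2\geq-2$ give $s=4$. Lemma~\ref{bundles}(b) yields $h^0(E)=7$, so the injection $V^*\to H^0(E)$ is an isomorphism.

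\emph{Step 2: the $2$-forms vanishing on $S$ are those in $M$.}
Such a form $\sigma$ induces a map $b:Q\to E$, given by $b(y)=\sigma(y,\cdot)_{|U}$. On a tangent vector $\lambda\otimes y\in E\otimes Q$ we have
\[
d\sigma(\lambda\otimes y)=\lambda\wedge b(y).
\]
By stability $E^\vee(h)$ is simple and $\Hom(Q^\vee(h),E^\vee(h))=0$. After subtracting an element of $M$ we may therefore assume $d\sigma=0$. Then $b=0$, so the kernel of $\sigma$ contains every $U\in S$. Thus $\sigma=0$.

\emph{Step 3: $\Hom(Q,E)=M$.}
As $H^0(E)=V^*$, a map $Q\to E$ is a bilinear form on $V$ vanishing on $U\times U$ for all $U\in S$. Its skew part lies in $M$ by Step 2. Suppose that its symmetric part $q$ is nonzero. The image of the map $Q\to E$ defined by $q$ has rank at most $3$ and slope between $1/4$ and $1/3$. Hence this map is surjective outside a finite subset of $S$. At the remaining points $U$ embeds in $V/\ker q$ as an isotropic subspace. So $q$ has rank $6$ or $7$ and this subspace is maximal isotropic. On a variety of maximal isotropic subspaces the Pl\"ucker line bundle is the square of the spinor line bundle. Therefore $h$ is divisible by $2$, a contradiction.

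\emph{Step 4: the $4$-forms vanishing on $S$ are those in $M^2+\CC\tau$.}
Let $\theta$ be such a form. Up to a universal sign, its derivative is given by
\begin{equation}\label{dtheta}
d\theta(\lambda\otimes y)(x)=\lambda\wedge\theta(y,x,\cdot,\cdot)_{|U},\qquad x,y\in Q,
\end{equation}
which is alternating in $x,y$. Let $\sigma_1,\sigma_2$ be a basis of $M$, with associated maps $b_1,b_2$. By Step 3, every homomorphism $\wedge^2E\to Q^\vee\otimes\det E$ is a linear combination of the two maps $\alpha\mapsto\alpha\wedge b_j(\cdot)$. Since $Q$ is simple, after subtracting a multiple of $\tau$ we obtain
\[
d\theta(\lambda\otimes y)(x)=\sum_{i,j}c_{ij}\,\lambda\wedge b_i(y)\wedge b_j(x)
\]
for some constants $c_{ij}$. By \eqref{dtheta}, the forms in $M^2$ give all the symmetric matrices $(c_{ij})$. So we may assume that $(c_{ij})$ is skew. The right hand side is then symmetric in $x,y$, whence $d\theta=0$.

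It follows that all the $2$-forms $\theta(y,x,\cdot,\cdot)$, with $x,y\in V$, vanish on $S$. By Step 2 the contraction $\wedge^2V\to\wedge^2V^*$ with $\theta$ has rank at most $2$. For a nonzero $4$-form this rank is at least $6$, as one sees on a $4$-dimensional subspace where the form does not vanish. Thus $\theta=0$.

By Step 1 the pair $(S,E)$ determines the embedding $S\subset X$ up to $\PGL(V)$. By Steps 2 and 4 the embedding determines $(M,[\tau])$. Since $69-48=21$, Proposition~\ref{criterion} proves the first assertion.

\emph{Step 5: rationality.}
Let $W=\CC^2$. In Subsection~\ref{pencil} we exhibit a pencil $M$ with dense orbit on
\[
V=A\oplus B,\qquad A=S^3W,\quad B=S^2W^*.
\]
Its stabilizer in $\GL(V)$ is $L\ltimes R$. Here $L$ is generated by $\GL(W)$ and by the scalings of $A$ and $B$, while $R$ consists of the maps $1+\nu$ with $\nu$ in the first summand of
\[
\Hom(B,A)\simeq S^5W\oplus S^3W\oplus W.
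\]
We identify $\wedge^4V^*$ with $\wedge^3V$ and write $\tau=\tau_0+\dots+\tau_3$, with $\tau_i\in\wedge^iA\otimes\wedge^{3-i}B$. The space $M^2$ lies in the summand with $i=2$.

If $\tau_0\neq0$, then $\nu\mapsto\nu\cdot\tau_0$ is an isomorphism $\Hom(B,A)\to A\otimes\wedge^2B$, and $1+\nu$ replaces $\tau_1$ by $\tau_1+\nu\cdot\tau_0$. Let $\Lambda\subset\wedge^3V/M^2$ be the $L$-invariant subspace on which the $S^5W$-component of $\tau_1$ vanishes. A general $R$-orbit meets $\Lambda$ exactly once. Since $L$ contains the scalars, (Q1) gives $P_{13}/\PGL(V)\sim\Lambda/L$.

The $W$-component of $\tau_1$ defines an equivariant linear projection $\Lambda\map\PP(W)$. The closure of a fiber is a linear subspace, and its stabilizer is a Borel subgroup of $L$. So $\Lambda/L$ is rational by (Q1) and (Q3). We conclude by \eqref{duality}.
\end{proof}

Let now $V$ have dimension $4$. Let $\TT$ be the moduli space of stable $2\times3$ matrices with entries in $V$, up to row and column operations, see \cite{EPS,Mu16}. It is a smooth projective variety of dimension $12$, and the twisted cubics in $\PP(V^*)$ form a dense orbit of $\PGL(V)$ in it. There are universal bundles $E,F$ of ranks $3,2$ with $\det E\simeq\det F$, a universal matrix $E\to F\otimes V$, and an exact sequence
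\begin{equation}\label{tangent}
0\to\OO_\TT\to(E^\vee\otimes E)\oplus(F^\vee\otimes F)\to E^\vee\otimes F\otimes V\to T_\TT\to0.
\end{equation}
The three minors of the matrix and their two linear syzygies define subbundles
\[
E^\vee\subset S^2V\otimes\OO_\TT,\qquad F^\vee\subset S_{21}V\otimes\OO_\TT,
\]
where $S_{21}V=\ker(S^2V\otimes V\to S^3V)$. The spaces of sections of $E$ and $F$ are $S^2V^*$ and $S_{21}V^*=(S^2V^*\otimes V^*)/S^3V^*$.

For a pencil $M\subset S^2V^*$, let $MV^*$ be the image of $M\otimes V^*$ in $S_{21}V^*$. It consists of sections of $F$ vanishing on the zero scheme of $M$. For general $M$ it has dimension $8$, see Step 4 below. So Mukai's surfaces of genus $16$ are parametrized by an open subset of
\[
P_{16}=\{(M,N)\ :\ M\in\Gr(2,S^2V^*)\text{ general},\ N\in\Gr(2,S_{21}V^*/MV^*)\},
\]
which has dimension $16+20=36$.

\begin{thm}\label{g16}
The map $(M,N)\mapsto(S,E_{|S})$ induces a birational map from $P_{16}/\PGL(V)$ to $\MM_{16}(3,h,5)$, and these varieties are rational. In particular $\FF_{16,1}$ is rational.
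\end{thm}

\begin{proof}
Let $(M,N)$ be very general. Since $\mathcal V$ is globally generated, the general point of $S$ is a twisted cubic. We write $E,F$ also for their restrictions to $S$, so that $\NN\simeq E^{\oplus2}\oplus F^{\oplus2}$.

\emph{Step 1: $E$ and $F$ are stable.}
By Subsection~\ref{chern} we have $v(F)=(2,h,8)$ and $c_2(F)=9$. Hence $F\not\simeq\OO_S\oplus\OO_S(h)$, and $F$ is stable by Lemma~\ref{bundles}(a).

The space $H^0(E^\vee)$ consists of the quadrics belonging to all the nets parametrized by $S$. Two independent quadrics contain at most one twisted cubic, so $h^0(E^\vee)\leq1$. Suppose that $E\simeq\OO_S\oplus E'$ with $E'$ stable. Then $\NN$ surjects onto $\OO_S$, and \eqref{tangent} gives $\Hom(F,E)\neq0$. This forces $E'\simeq F$. The restriction of the universal matrix to $E'$ is then $\mathrm{id}_F\otimes\ell$ for some $\ell\in V$, so that one of the three minors is $\ell^2$. This is impossible at a twisted cubic. Hence $E$ is stable.

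\emph{Step 2: $M$ is the kernel of $S^2V^*\to H^0(E)$, and $v(E)=(3,h,5)$.}
Let $\theta\in S^2V^*$ vanish on $S$. The bundle $E$ is simple and $\Hom(F,E)=0$, so after subtracting an element of $M$ we have $d\theta=0$. By Lemma~\ref{jets} below, $\theta=0$.

Let $K$ be the kernel of $(S^2V^*/M)\otimes\OO_S\to E$. We have just shown that $H^0(K)=0$, so $K^\vee$ is stable by Lemma~\ref{bundles}(a). If $v(E)=(3,h,s)$, then $v(K^\vee)=(5,h,8-s)$. The two inequalities $v^2\geq-2$ give $s=5$.

\emph{Step 3: $(S,E)$ determines the orbit of $(M,N)$.}
We have $\chi(E,F)=4$, so $\dim\Hom(E,F)=4$ by Lemma~\ref{bundles}(b). The entries of the matrix of a twisted cubic span $V$. Hence the map $V^*\to\Hom(E,F)$ is injective, and therefore an isomorphism. Moreover $F$ is determined by $S$, because $v(F)^2=-2$. It follows that $(S,E)$ determines the family of matrices $E\to F\otimes\Hom(E,F)^*$, and thus the embedding $S\subset\TT$ up to $\PGL(V)$.

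The embedding determines $M$ by Step 2. Let $\theta\in S_{21}V^*$ vanish on $S$. Since $\Hom(E,F)=V^*$ and $F$ is simple, $d\theta$ is also the derivative of an element of the preimage of $N$ in $S_{21}V^*$. By Lemma~\ref{jets}, $\theta$ is equal to this element. So the embedding determines $N$. Since $36-15=21$, Proposition~\ref{criterion} proves the first assertion.

\emph{Step 4: reduction to a pencil of quadrics and a line.}
A general $M$ determines a unique unordered decomposition $V^*=L_1\oplus\dots\oplus L_4$ into lines such that $M\subset D=\bigoplus L_i^2$. For the corresponding torus, $S_{21}V^*$ has four weight spaces of dimension two, of type $L_jL_kL_l$, and the sum of its other weight spaces is $\bigoplus_i(D/L_i^2)\otimes L_i$. The subspace $MV^*$ is the sum of the images of the spaces $M\otimes L_i$ in these four summands, so it has dimension $8$. Dividing by the weight spaces of dimension two, we obtain a canonical surjection
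\[
\pi_M:S_{21}V^*/MV^*\longrightarrow\bigoplus_i\frac{D}{M+L_i^2}\otimes L_i\simeq\bigoplus_i\det(D/M)\otimes L_i^{-1}=\det(D/M)\otimes V.
\]
Thus $(M,N)\mapsto(M,\pi_M(N))$ makes an open subset of $P_{16}$ into an equivariant affine bundle, with fibers of dimension $16$, over an open subset of
\[
Y=\Gr(2,S^2V^*)\times\Gr(2,V).
\]
By (Q2), it remains to show that $\PGL(V)$ acts generically freely on $Y$ with rational quotient.

\emph{Step 5: a normal form on $Y$.}
Take a general point of $Y$ and let $T\subset V^*$ be the annihilator of its second component. The image of $M$ in $S^2(V^*/T)$ contains exactly two squares $y_1^2,y_2^2$, up to scalars. By completing the squares we find unique lifts of $y_1,y_2$ to $V^*$ such that $M$ is spanned by
\begin{align*}
&y_1^2+y_2x_1+\alpha x_1x_2+\beta x_1^2+\gamma x_2^2,\\
&y_2^2+y_1x_2+\alpha'x_1x_2+\beta'x_2^2+\gamma'x_1^2,
\end{align*}
where $x_1,x_2$ is a basis of $T$, determined by these formulas. The only choices are the order of $y_1,y_2$ and their scaling. Multiplying $y_i$ by $\lambda_i$ multiplies $(\alpha,\beta,\gamma)$ by $(t,t^{-2},t^4)$, where $t=\lambda_1/\lambda_2$, and multiplies $(\alpha',\beta',\gamma')$ by the inverse factors. The field of invariants of this scaling is generated by the five independent functions
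\[
\alpha\alpha',\qquad\beta\alpha^2,\quad\beta'\alpha'^2,\qquad\gamma\alpha^{-4},\quad\gamma'\alpha'^{-4}.
\]
Exchanging $y_1$ and $y_2$ fixes the first function and exchanges the others in pairs. Hence the action on $Y$ is generically free, and $Y/\PGL(V)$ is birational to the quotient of $\CC^5$ by a linear involution. This quotient is rational, and we conclude by \eqref{duality}.
\end{proof}

\section{Birational models of $\FF_{20,n}$ via a reflexive sheaf of rank two on $\PP^4$ for $n\leq5$}\label{twenty}

Let $V$ have dimension $9$. A general net $N\subset\wedge^2V^*$ defines the K3 surface $S\subset\Gr(4,V)$ of the subspaces which are isotropic for all the forms in $N$. The pairs $(N,U)$ with $U$ isotropic form a Grassmann bundle over $\Gr(4,V)$. By homogeneity, we may therefore fix $U$ and a decomposition $V=U\oplus W$, and take a general net vanishing on $U$.

We regard the net as a linear map from a fixed $3$-dimensional space $N$ to $\wedge^2V^*$. It has two components,
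\[
\varphi\in\Phi=N^*\otimes U^*\otimes W^*,\qquad\psi\in N^*\otimes\wedge^2W^*.
\]
An element $f\in\Hom(W,U)$ of the unipotent radical of the stabilizer of $U$ fixes $\varphi$ and translates $\psi$ by the form
\[
\delta f(x,y)=\varphi(fx,y)-\varphi(fy,x).
\]

Let $\PP^4=\PP(W^*)$ be the space of hyperplanes $H\subset W$, with tautological bundle $\HH\simeq\Omega_{\PP^4}(1)$. The same formula defines a homomorphism
\[
\delta:U\otimes\HH^\vee\longrightarrow N^*\otimes\wedge^2\HH^\vee
\]
between bundles of ranks $16$ and $18$. Let $\RR=\RR_\varphi$ be its cokernel and let $\Sigma\subset\PP^4$ be the locus where $\delta$ is not injective on the fibers.

A $4$-dimensional subspace $U'\subset V$ with $U'\cap U=0$ is the graph of a map $f:H\to U$, and it is isotropic if and only if $\psi_{|H}+\delta f=0$. Consequently:
\begin{enumerate}
\item[$(*)$] the map $U'\mapsto H$ identifies the open subscheme of $S$ where $U'\cap U=0$ and $H\notin\Sigma$ with the zero scheme in $\PP^4\setminus\Sigma$ of the section of $\RR$ induced by $\psi$.
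\end{enumerate}

\begin{lem}\label{sheaf}
Let $\varphi$ be general.
\begin{enumerate}
\item[(a)] We have $\dim\Sigma\leq1$. The sheaf $\RR$ is reflexive of rank two, with $c_1(\RR)=5$ and $H^0(\RR(-1))=0$. The space
\[
\Psi=H^0(\RR)=(N^*\otimes\wedge^2W^*)/\delta\Hom(W,U)
\]
has dimension $10$.
\item[(b)] Every nonzero $\psi\in\Psi$ gives an exact sequence
\begin{equation}\label{serre}
0\to\OO_{\PP^4}\xrightarrow{\ \psi\ }\RR\xrightarrow{\ \psi\wedge\ }\I_{Z_\psi}(5)\to0,
\end{equation}
where $Z_\psi$ is a Cohen--Macaulay surface contained in no quartic. The scheme $Z_\psi$ determines $\psi$ up to a scalar.
\item[(c)] For general $\psi$ the surface $Z_\psi$ is integral and birational to $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $H$. The maps $f:H\to U$ of rank $1,2,3,4$, taken up to scalars, form varieties of dimension $6,11,14,15$. As $\varphi$ varies, each of the three components of $\delta f$ runs through all the $2$-forms on $H$ whose restriction to $\ker f$ is zero. So the equation $\delta f=0$ imposes $9,15,18,18$ linear conditions on $\varphi$, respectively. Hence the tensors $\varphi$ with $H\in\Sigma$ have codimension at least $3$, and $\dim\Sigma\leq1$ for general $\varphi$.

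Thus $\delta$ is a locally free resolution of $\RR$, and $\RR$ is locally free outside codimension $3$. It follows that $\RR$ is reflexive, with $c_1(\RR)=9-4=5$. The other assertions follow from the equalities
\[
H^0(\wedge^i\HH^\vee)=\wedge^iW^*,\qquad H^1(\HH^\vee)=H^1(\HH^\vee(-1))=H^0(\wedge^2\HH^\vee(-1))=0.
\]

(b) A saturated subsheaf of rank one of $\RR$ is a line bundle $\OO(k)$, and $k\leq0$ by (a). In particular $\RR$ is stable, and the subsheaf generated by $\psi$ is saturated. This gives \eqref{serre}. We deduce $H^0(\I_{Z_\psi}(4))=0$, so $Z_\psi$ is not empty. The sheaf $\I_{Z_\psi}(5)$ is the cokernel of an injection $\OO\oplus(U\otimes\HH^\vee)\to N^*\otimes\wedge^2\HH^\vee$. So $Z_\psi$ is Cohen--Macaulay of pure codimension two.

From $H^0(\HH)=H^1(\wedge^2\HH)=0$ we get $\Ext^1(\RR,\OO)=0$. Hence $\Ext^1(\I_{Z_\psi}(5),\OO)$ is spanned by the class of \eqref{serre}, which is nonzero because $\RR$ is reflexive. If $Z_\psi=Z_{\psi'}$, then an automorphism of $\RR$ sends $\psi$ to a multiple of $\psi'$. By stability this automorphism is a scalar.

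(c) Since $\dim\Sigma\leq1$, the open subset $Z_\psi\setminus\Sigma$ is dense in $Z_\psi$. By $(*)$ it is isomorphic to an open subset of $S$. Being Cohen--Macaulay, $Z_\psi$ is integral.
\end{proof}

The next statement is essentially due to Mukai \cite{Mu20}. We derive it from the theorem quoted in the Introduction.

\begin{prop}\label{nets}
We have $\Gr(3,\wedge^2V^*)/\PGL(V)\sim\FF_{20}$, and the action of $\PGL(V)$ is generically free.
\end{prop}

\begin{proof}
Let the net be very general. By Lemma~\ref{sheaf}(c), a general $U'\in S$ satisfies $U'\cap U=0$, and the hyperplane $U+U'$ varies with $U'$. So the subspaces parametrized by $S$ have zero intersection and span $V$. Therefore $E=E_{|S}$ is stable by Lemma~\ref{bundles}(a), and $V^*\subset H^0(E)$.

By Subsection~\ref{chern} we have $v(E)=(4,h,5)$, so that $v(E)^2=-2$. Hence $E$ is determined by $S$, and $H^0(E)=V^*$ by Lemma~\ref{bundles}(b). Thus $S$ determines its embedding in $\Gr(4,V)$ up to $\PGL(V)$. The stabilizer of the embedded surface is trivial, because $(S,h)$ has no nontrivial automorphisms and $E$ is simple.

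Let $K\subset\wedge^2V^*$ be the space of forms vanishing on $S$. The nets with zero scheme $S$ form a nonempty open subset of $\Gr(3,K)$. So the fiber over $[S]$ of the dominant map $\Gr(3,\wedge^2V^*)\map\FF_{20}$ has dimension $80+3(\dim K-3)$. This number must be $99-19=80$. Hence $K=N$, and Proposition~\ref{criterion} applies.
\end{proof}

Fix a general $\varphi$. Let $J_m\subset\Psi\times(\PP^4)^m$ be the closure of the set of tuples $(\psi,z_1,\dots,z_m)$ with $\psi$ general and $z_i\in Z_\psi$. By Lemma~\ref{sheaf}(c) it is irreducible of dimension $10+2m$.

\begin{lem}\label{points}
For $m\leq4$ the evaluation map $\Psi\to\bigoplus_i\RR_{|z_i}$ is surjective at a general point of $J_m$. Consequently, over a dense open subset of $(\PP^4)^m$, the variety $J_m$ is the kernel of this map, a vector bundle of rank $10-2m$.
\end{lem}

\begin{proof}
Over the open set where the points avoid $\Sigma$ and the evaluation is surjective, the kernel is irreducible of dimension $4m+10-2m=\dim J_m$. So the second assertion follows from the first.

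The case $m=0$ is trivial. Assume the lemma for some $m\leq3$. Let $\Psi'\subset\Psi$ be the space of sections vanishing at $m$ general points of $\PP^4$. It has dimension at least $4$, and $Z_\psi$ is integral for general $\psi\in\Psi'$. If the lemma fails for $m+1$, then $\Psi'$ does not generate $\RR$ at the general point of $Z_\psi$, for general $\psi\in\Psi'$. Hence every quintic $\psi'\wedge\psi''$ with $\psi',\psi''\in\Psi'$ contains all these surfaces.

Fix a general $\psi_0\in\Psi'$. By \eqref{serre}, the quintics in $\psi_0\wedge\Psi'$ form a space of dimension at least $3$. The nonzero ones are irreducible, because they contain the integral surface $Z_{\psi_0}$, which lies on no quartic. Two independent ones meet in a surface, so there are only finitely many possibilities for $Z_\psi$. This contradicts the fact that $Z_\psi$ determines $\psi$ up to a scalar.
\end{proof}

\begin{thm}\label{g20}
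Let $B=\Sym^{10}(\PP^2)/\PGL_3$. For $1\leq n\leq5$ we have
\[
\FF_{20,n}\sim B\times(\PP^4)^{n-1}\times\PP^{11-2n}\sim\Sym^{10}(\PP^2)\times\PP^{2n-1}.
\]
In particular $\FF_{20,n}$ is rational.
\end{thm}

\begin{proof}
By Proposition~\ref{nets}, $\FF_{20,n}$ is birational to the quotient by $\PGL(V)$ of the variety of general nets with $n$ isotropic subspaces. Using (Q1) we take the first subspace to be $U$, and we divide by $\Hom(W,U)$. By $(*)$ and Lemma~\ref{sheaf}, we find that $\FF_{20,n}$ is birational to the quotient of
\[
\{(\varphi,\psi,z_1,\dots,z_{n-1})\ :\ \varphi\in\Phi,\ \psi\in H^0(\RR_\varphi)\text{ general},\ z_i\in Z_\psi\}
\]
by the group $\Gamma=\GL(N)\times\GL(U)\times\GL(W)$.

The kernel of the action of $\Gamma$ on $\Phi$ is the torus $\Gamma_0$ of triples of scalars $(a,b,c)$ with $abc=1$. It fixes the points $z_i$ and rescales $\psi$ by the nontrivial character $(ac^2)^{-1}$. By Lemma~\ref{points}, the quotient by $\Gamma_0$ is birationally a $\PP^{11-2n}$-bundle over $\Phi\times\PP(W^*)^{n-1}$.

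A general $\varphi$ is a $4\times5$ matrix of linear forms on the plane $\PP(N)$, and it drops rank at ten points. Conversely, ten general points have a Hilbert--Burch matrix of this shape. This matrix is unique up to $\GL(U)\times\GL(W)$ and has only scalar automorphisms. Therefore
\[
\Phi/(\GL(U)\times\GL(W))\sim\Sym^{10}\PP(N).
\]
A general set of ten points has trivial stabilizer in $\PGL(N)$. So $\Gamma/\Gamma_0$ acts generically freely on $\Phi$, with quotient $B$.

The character group of $\Gamma_0$ is $\ZZ^3/\ZZ(1,1,1)$. The three determinants restrict to $(3,0,0)$, $(0,4,0)$ and $(0,0,5)$, which generate this group because $3,4,5$ are pairwise coprime. Hence every character of $\Gamma_0$ extends to $\Gamma$. After twisting by characters, all the projective bundles above become projectivizations of $\Gamma/\Gamma_0$-linearized vector bundles. The first equivalence now follows from (Q2).

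For the same reason, the Severi--Brauer surface over $\CC(B)$ defined by $\PP(N)$ is trivial. It corresponds to the generic fiber of $\Sym^{10}\PP(N)\map B$, which is thus a trivial $\PGL(N)$-torsor. So $\Sym^{10}(\PP^2)\sim B\times\PP^8$. Since $4(n-1)+11-2n=8+(2n-1)$, we obtain the second equivalence. Finally, $\Sym^{10}(\PP^2)$ is rational by \cite{Mat}.
\end{proof}

\begin{rem}
For $n=1$ the $\PP^9$-bundle over $B$ agrees with what one expects from Mukai's description of $S$ as the variety of expressions of a ternary sextic as a sum of ten sixth powers, see \cite{Mu20,RaS}. The surfaces $Z_\psi$ lie on nine independent quintics. Models in $\PP^4$ of K3 surfaces of genus $20$ with this property were obtained from cubic fourfolds of discriminant $38$ in \cite{RuS}. We have used neither description.
\end{rem}

\begin{rem}\label{sharp}
The bound $n\leq5$ cannot be improved. By \cite{Ma}, a nonzero cusp form of weight $19+n$ and character $\det$ for the modular group of $\FF_g$ gives a canonical form on a smooth projective model of $\FF_{g,n}$. In Bourbaki's notation, the primitive vector $\omega_2+\omega_6\in E_8$ has square $38$, and the roots orthogonal to it form a system $A_4+A_2$ with $26$ elements. The corresponding quasi-pullback of the Borcherds form is a cusp form of character $\det$ and weight $12+13=19+6$, see \cite{GHS,Ma}. So $\FF_{20,6}$ is not uniruled. Neither is $\FF_{20,n}$ for $n>6$, because it fibers over $\FF_{20,6}$ in products of K3 surfaces.
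\end{rem}

\section{Computations}\label{comp}

We carry out here the three calculations postponed in the previous sections.

\subsection{Chern characters}\label{chern}
On a K3 surface $\ch_2(T_S)=-24$, so that
\[
\ch_2(T_{X|S})-\ch_2(\mathcal V_{|S})=-24.
\]
Put $e=\ch_2(E_{|S})$.

For $g=20$ we have $h^2=38$, $\ch_2(E\otimes Q)=e+38$ and $\ch_2(\wedge^2E)=2e+19$ on $S$. Hence $e+38-3(2e+19)=-24$. This gives $e=1$ and $v(E_{|S})=(4,h,5)$.

For $g=16$ we have $h^2=30$. Put $f=\ch_2(F_{|S})$. By \eqref{tangent},
\[
\ch_2(T_{\TT|S})=4(2e+3f-30)-(6e-30)-(4f-30)=2e+8f-60.
\]
Subtracting $2e+2f$ we get $6f-60=-24$. So $f=6$, $c_2(F_{|S})=9$ and $v(F_{|S})=(2,h,8)$.

\subsection{The general pencil of skew forms in seven variables}\label{pencil}
Let $W=\CC^2$, $A=S^3W$, $B=S^2W^*$ and $V=A\oplus B$. For $\xi\in W^*$ let $\sigma_\xi$ be the skew form for which $A$ and $B$ are isotropic and $\sigma_\xi(a,b)=\langle\partial_\xi a,b\rangle$. These forms make up a pencil $M\simeq W^*$, the classical Kronecker normal form. The map $S^2M\to\wedge^2A^*\otimes\wedge^2B^*$ is nonzero and $\SL(W)$-equivariant, hence injective. So $\dim M^2=3$.

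Let $\gamma\in\GL(V)$ preserve $M$. After composing with an element of $\GL(W)$, we may assume that $\gamma$ fixes every $\sigma_\xi$. It then preserves their kernels, which are the lines spanned by the cubes $w^3\in A$. So $\gamma$ acts by a scalar on $A$, and by the inverse scalar on $V/A$. After rescaling $A$ and $B$ we have $\gamma=1+\nu$, where $\nu\in\Hom(B,A)$ satisfies $\sigma_\xi(\nu b,b')=\sigma_\xi(\nu b',b)$.

Regard $\nu$ as an element of $S^2W\otimes S^3W\subset W^{\otimes5}$. The last condition says that $\nu$ is also invariant under the permutation $(13)(24)$, which means that $\nu\in S^5W$. Hence the stabilizer of $M$ is the group $L\ltimes R$ used in the proof of Theorem~\ref{g13}. It has dimension $5+6=11$. The orbit of $M$ has dimension $49-11=38$, so it is dense in $\Gr(2,\wedge^2V^*)$.

\subsection{First order jets at a twisted cubic}

\begin{lem}\label{jets}
A section of $E$ or of $F$ on $\TT$ which vanishes together with its derivative at a twisted cubic is zero.
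\end{lem}

\begin{proof}
Let $t\in\TT$ be the twisted cubic. Such a section is a linear form on $S^2V$ vanishing on $\mathfrak{gl}(V)\cdot E_t^\vee$, or a linear form on $S_{21}V$ vanishing on $\mathfrak{gl}(V)\cdot F_t^\vee$. We show that these subspaces are all of $S^2V$ and $S_{21}V$.

In suitable coordinates $x_0,\dots,x_3$ the space $E_t^\vee$ is spanned by
\[
q_0=x_0x_2-x_1^2,\qquad q_1=x_0x_3-x_1x_2,\qquad q_2=x_1x_3-x_2^2,
\]
and $F_t^\vee$ is spanned by
\[
r=q_2\otimes x_0-q_1\otimes x_1+q_0\otimes x_2,\qquad r'=q_2\otimes x_1-q_1\otimes x_2+q_0\otimes x_3.
\]
Both subspaces are invariant under the group $\SL_2$ preserving the curve. Give $x_i$ degree $i$. As $\SL_2$-modules, $S^2V$ is generated by its part of degree $3$ and $S_{21}V$ by its part of degree $4$, because these are middle weight spaces.

The first of these parts is spanned by $x_0x_3$ and $x_1x_2$, and we obtain both by applying diagonal matrices to $q_1$. The second has dimension $4$. Applying diagonal matrices to $r$ we obtain
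\[
x_1x_3\otimes x_0-x_0x_3\otimes x_1,\quad x_0x_2\otimes x_2-x_2^2\otimes x_0,\quad x_1x_2\otimes x_1-x_1^2\otimes x_2.
\]
Applying $x_0\,\partial/\partial x_1$ to $r'$ we obtain
\[
x_0x_3\otimes x_1+q_2\otimes x_0+x_0x_2\otimes x_2-2x_0x_1\otimes x_3.
\]
This vector is independent of the previous three, since it is the only one involving $x_0x_1\otimes x_3$.
\end{proof}

\end{document}
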